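\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\I}{\sqsubset}
\newcommand{\mo}{\mathrel{\lhd}}
\newcommand{\dm}{\prec_{\delta,\eta}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Domination and the internal relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved Steel's conjecture on rank-to-rank extenders by showing that the internal relation is wellfounded on the extenders discontinuous at a given ordinal. We prove this for a larger relation, domination, which asks only that the ultrapower by one extender contain an upper bound for the action of the other on the ordinals. As a consequence, Steel's conjecture remains true when each extender is merely generic over the previous ultrapower. We also show that the conjecture fails for arbitrary elementary embeddings of \(V_\lambda\), and we answer a question of Goldberg concerning the Ultrapower Axiom.
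\end{abstract}

\section{Introduction}
The Mitchell order is wellfounded on normal ultrafilters \cite{Mitchell} and, by work of Steel \cite{Steel} and Neeman \cite{Neeman}, on downward closed extenders below rank-to-rank type. On rank-to-rank extenders it is illfounded. Steel conjectured that in a descending sequence of rank-to-rank extenders of length \(\lambda\), the critical points must be cofinal in \(\lambda\). Goldberg \cite{IR,SteelConj} deduced this from the following theorem: for every limit ordinal \(\alpha\), the internal relation is wellfounded on the extenders discontinuous at \(\alpha\). Here \(E\) is internal to \(F\) if the whole embedding \(j_E\res M_F\) is amenable to \(M_F\), and the proof in \cite{IR} builds an iteration out of these embeddings.

We show that \(M_F\) needs only an upper bound for the action of \(j_E\) on certain ordinals, and that the rank function can be taken to be \(E\mapsto j_E(\theta)\) for a single ordinal \(\theta\) (Theorem~\ref{Main}). For instance, Goldberg's theorem holds if \(M_F\), or just a generic extension of \(M_F\), can tell which ordinals \(j_E\) fixes. Steel's conjecture holds if each extender is generic over the previous ultrapower, or if that ultrapower contains a function bounding its action on \(\lambda^+\) (Theorem~\ref{GenericSteel}). For transitive sequences, treated by Ben-Neria and M\"uller \cite{BM}, we strengthen the conclusion: every ordinal is fixed by all but finitely many of the embeddings (Theorem~\ref{Chains}). We show that Steel's conjecture is false for embeddings of \(V_\lambda\) whose ultrapowers are allowed to be illfounded (Theorem~\ref{I3}). Under a weak form of the Singular Cardinals Hypothesis, we extend Goldberg's theorem to embeddings that do not come from extenders (Theorem~\ref{Classes}). Finally, assuming the Ultrapower Axiom, we prove that \(U\) is internal to \(W\) as soon as \(M_W\) contains the restrictions of \(j_U\) to arbitrarily large sets of ordinals (Theorem~\ref{UAThm}). This answers a question from \cite[Section 4.2]{IR}.

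The proof of the main theorem is short. Its model is the familiar proof of Mitchell's theorem, which shows that \(j_U(\kappa)<j_W(\kappa)\) for normal ultrafilters \(U\mo W\) on \(\kappa\). For constant sequences, our results reduce to forms of Kunen's inconsistency theorem \cite{Kunen}; see \cite{HKP} for Woodin's proof of that theorem and its versions for generic extensions.

\section{The domination relation}
We work in ZFC except in Section~\ref{ClassSection}. Extenders may be long, and the ultrapower \(j_E:V\to M_E\) is always wellfounded. Countably complete ultrafilters count as extenders. Each measure \(E_a\) of \(E\) lives on \([\mu_a]^{|a|}\) for an ordinal \(\mu_a\), which we call a {\it space} of \(E\). An extender \(E\) of length \(\lambda\) is {\it rank-to-rank} if \(\lambda\) is the least fixed point of \(j_E\) above \(\crt(E)\) and \(V_\lambda\subseteq M_E\).

We write \(E\mo F\) if \(E\in M_F\), and \(E\I F\) if \(j_E\res x\in M_F\) for all \(x\in M_F\). These are the Mitchell order and the internal relation. An embedding \(j\) is {\it discontinuous} at a limit ordinal \(\alpha\) if \(\sup j[\alpha]<j(\alpha)\), which depends only on \(\cf(\alpha)\). The class of ordinals fixed by \(j\) is denoted by \(\Fix(j)\), and \(S^\eta_\delta=\{\theta<\eta:\cf(\theta)=\delta\}\). A {\it generic extension} of an inner model \(M\) is a model \(M[G]\) where \(G\in V\) is \(M\)-generic for a partial order in \(M\), possibly the trivial one.

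\begin{defn}
Let \(\eta\) be an uncountable regular cardinal. An elementary embedding \(j:V\to M\) is {\it \(\eta\)-small} if \(j(\eta)=\eta\) and every element of \(M\) belongs to \(j(X)\) for some \(X\) with \(|X|<\eta\). An extender is \(\eta\)-small if its ultrapower embedding is.
\end{defn}

\begin{defn}
Let \(\delta<\eta\) be infinite regular cardinals. The {\it domination relation} \(\dm\) is defined on \(\eta\)-small extenders as follows: \(E\dm F\) if there are a function \(g:\eta\to\eta\) in \(M_F\) and a club \(C\subseteq\eta\) such that
\[j_E(\theta)\leq g(\theta)\quad\text{for all }\theta\in C\cap S^\eta_\delta.\]
\end{defn}

Both \(E\mo F\) and \(E\I F\) require \(M_F\) to know something about \(E\) exactly. Domination requires only an inequality, and the club \(C\) need not belong to \(M_F\). Smallness is no restriction, by the first part of the next lemma.

\begin{lma}\label{Small}
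\leavevmode
\begin{enumerate}[(1)]
\item If the length and the spaces of \(E\) are at most the infinite cardinal \(\chi\), then \(E\) is \((2^\chi)^+\)-small.
\item A rank-to-rank extender \(E\) of length \(\lambda\) is \(\lambda^+\)-small, and is discontinuous at every regular \(\delta\) with \(\crt(E)\leq\delta<\lambda\).
\item If \(i\) and \(j\) are \(\eta\)-small, then so is \(i\circ j\).
\item If \(j\) is \(\eta\)-small, then \(j[\theta]\subseteq\theta\) for a club of limit ordinals \(\theta<\eta\). Such a \(\theta\) is fixed if \(j\) is continuous at \(\cf(\theta)\). In particular, \(\Fix(j)\cap\eta\) is unbounded in \(\eta\).
\end{enumerate}
\begin{proof}
Every element of \(M_E\) has the form \(j_E(f)(a)\), and so belongs to \(j_E(\ran f)\). For (1), let \(\eta=(2^\chi)^+\). Counting pairs \((a,f)\) gives \(|j_E(\xi)|\leq 2^\chi\) for \(\xi<\eta\). Functions from \(\chi\) to \(\eta\) are bounded, so \(j_E(\eta)=\sup j_E[\eta]=\eta\).

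For (2), the spaces of \(E\) are below \(\lambda\), and \(j_E(\lambda^+)=(\lambda^+)^{M_E}\leq\lambda^+\). The ordinal \(j_E(\delta)\) lies strictly between \(\delta\) and \(\lambda\) and is regular in \(M_E\), hence in \(V\). So \(j_E[\delta]\) is bounded in it.

For (3), let \(M\) be the target of \(j\) and fix \(x\in i(M)\). Then \(x\in i(Z)\) for some \(Z\subseteq M\) with \(|Z|<\eta\). As \(\eta\) is regular, \(Z\subseteq j(X)\) for some \(X\) with \(|X|<\eta\), and then \(x\in i(j(X))\).

Part (4) holds because \(j[\eta]\subseteq\eta\) and \(j\) is continuous at \(\omega\).
\end{proof}
\end{lma}

\subsection{Sufficient conditions for domination}
\begin{prp}\label{Sources}
Suppose \(\delta<\eta\) are infinite regular cardinals, \(E\) and \(F\) are \(\eta\)-small, and \(N\) is a generic extension of \(M_F\) by a partial order that is \(\eta\)-c.c.\ in \(M_F\). Each of the following implies \(E\dm F\):
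\begin{enumerate}[(1)]
\item \(j_E\res A\in N\) for some unbounded \(A\subseteq\eta\).
\item \(E\in N\), and \(j_F\res\mu\in N\) for every space \(\mu\) of \(E\).
\item One of \(j_E\) and \(j_F\) is continuous at \(\delta\).
\end{enumerate}
In case (1), there is a function \(g:\eta\to\eta\) in \(M_F\) with \(j_E(\xi)\leq g(\xi)\) for all \(\xi<\eta\).
\begin{proof}
By the chain condition, every function from \(\eta\) to \(\eta\) in \(N\) lies pointwise below one in \(M_F\). It is therefore enough to find \(g\) in \(N\).

In case (1), take \(g(\xi)=j_E(\min(A\setminus\xi))\).

In case (2), let \(g(\theta)\) be the order type of the ultrapower of \(\theta\) by \(E\), formed using only functions in \(N\). This ultrapower embeds into the full one, so it is wellordered and \(g(\theta)\leq j_E(\theta)<\eta\). Since \(E\in N\), we have \(g\in N\). Now suppose \(j_F[\theta]\subseteq\theta\). For any \(f:[\mu_a]^{|a|}\to\theta\), the function
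\[j_F\circ f=j_F(f)\circ\bigl(j_F\res[\mu_a]^{|a|}\bigr)\]
belongs to \(N\) and takes values in \(\theta\). As \(j_F\) preserves the order of the ordinals, the usual copying map \([a,f]\mapsto[a,j_F\circ f]\) is an order embedding of \(j_E(\theta)\) into \(g(\theta)\). Thus \(j_E(\theta)\leq g(\theta)\) for a club of \(\theta\).

In case (3), if \(j_E\) is continuous at \(\delta\), then \(g\) can be the identity by Lemma~\ref{Small}(4). If \(j_F\) is continuous at \(\delta\), let \(g=j_F(j_E\res\eta)\). Relative to a club, every \(\theta\in S^\eta_\delta\) is fixed by \(j_F\), and then \(g(\theta)=j_F(j_E(\theta))\geq j_E(\theta)\).
\end{proof}
\end{prp}

Case (1) applies whenever \(E\I F\). It also applies whenever \(N\) contains an unbounded subset of \(\eta\) consisting of fixed points of \(j_E\). Case (2) applies whenever \(E\mo F\) are rank-to-rank extenders of length \(\lambda\), since then \(j_F\res\mu\in V_\lambda\subseteq M_F\) for all \(\mu<\lambda\).

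\subsection{Domination is strictly weaker}
Here are two examples of domination between extenders with a common discontinuity point. In the first the internal relation fails, and in the second the Mitchell order fails.

\begin{prp}
Suppose \(U\mo W\) are normal ultrafilters on \(\kappa\), and \(F\) is an extender inducing the iterated ultrapower by \(W\) of length \(\kappa+1\). Then \(U\prec_{\kappa,\eta}F\) whenever both are \(\eta\)-small and \(\kappa<\eta\), but \(U\not\I F\).
\begin{proof}
Let \(N_\xi\), \(\kappa_\xi\), and \(W_\xi\) be the models, critical points, and measures of the iteration, so that \(M_F=N_{\kappa+1}\). Since \(U\in V_{\kappa_1}\cap N_1\subseteq M_F\) and \(j_F\res\kappa\) is the identity, Proposition~\ref{Sources}(2) applies.

The models \(N_\kappa\) and \(M_F\) have the same subsets of \(\kappa_\kappa\), and each set in \(W_\kappa\) contains a tail of \(\langle\kappa_\xi:\xi<\kappa\rangle\). So \(W_\kappa\) is derived from \(j_U\res M_F\) using \([\xi\mapsto\kappa_\xi]_U\). If \(U\I F\), then \(W_\kappa\) belongs to \(M_F\), which is its own ultrapower of \(N_\kappa\). This is impossible.
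\end{proof}
\end{prp}

The rank-to-rank extenders of length \(\lambda\) are closed under application and composition \cite{Laver97}. That is, if \(G\) and \(F\) are two of them, then so is \(j_G(F)\), and \(j_G\circ j_F\) is the embedding of another.

\begin{prp}
If there is a rank-to-rank extender of length \(\lambda\), then there are such extenders \(E\) and \(F\) with \(\crt(E)<\crt(F)=\delta\) and \(E\prec_{\delta,\lambda^+}F\), but \(E\notin M_F\).
\begin{proof}
Let \(H\) be the given extender, and put \(F=j_H(H)\), \(G=j_F(H)\), and \(K=j_G(F)\). Then \(G\in M_F\) and \(\crt(G)<\delta<\crt(K)\), where \(\delta=\crt(F)\). Define \(E\) by \(j_E=j_G\circ j_K\). If \(\theta\) has cofinality \(\delta\) and is closed under \(j_K\), then \(j_E(\theta)=j_G(\theta)\). Since \(G\prec_{\delta,\lambda^+}F\), the same holds of \(E\).

On \(V_\lambda\) we have \(j_K=j_G^{-1}\circ j_E\) and \(j_F=j_G^{-1}\circ j_K\circ j_G\). So \(E\in M_F\) would imply \(j_F\res V_\lambda\in M_F\), contrary to Kunen's theorem.
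\end{proof}
\end{prp}

\section{Wellfoundedness}
This is our main theorem.

\begin{thm}\label{Main}
For any infinite regular cardinals \(\delta<\eta\), the relation \(\dm\) is wellfounded on the \(\eta\)-small extenders discontinuous at \(\delta\). In fact, for any set \(\mathcal E\) of fewer than \(\eta\) such extenders, there is an ordinal \(\theta<\eta\) such that for all \(E,F\in\mathcal E\),
\[E\dm F\implies j_E(\theta)<j_F(\theta).\]
\end{thm}

It rests on a standard observation about clubs in ultrapowers.

\begin{lma}\label{Closure}
Suppose \(\eta\) is regular and uncountable, \(j:V\to M\) is elementary, and \(j(\eta)=\eta\). Suppose \(g:\eta\to\eta\) belongs to \(j(X)\), where \(|X|<\eta\). Then there is a club \(C\subseteq\eta\) such that every ordinal in \(j(C)\) is closed under \(g\). In particular, \(g(\theta)<j(\theta)\) for every \(\theta\in C\) that is moved by \(j\).
\begin{proof}
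We may assume that \(X\) consists of functions from \(\eta\) to \(\eta\). The set \(C\) of ordinals below \(\eta\) closed under every member of \(X\) is a club, because \(|X|<\eta\). By elementarity, every ordinal in \(j(C)\) is closed under every member of \(j(X)\).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{Main}]
For each pair \(E\dm F\) in \(\mathcal E\), choose a function \(g_{E,F}\in M_F\) and a club witnessing the relation. Since \(F\) is \(\eta\)-small, Lemma~\ref{Closure} applied to \(j_F\) and \(g_{E,F}\) provides a second club. There are fewer than \(\eta\) clubs altogether, so some \(\theta\in S^\eta_\delta\) lies in all of them. Every \(j_F\) is discontinuous at \(\theta\), and therefore moves \(\theta\). Hence for each pair \(E\dm F\),
\[j_E(\theta)\leq g_{E,F}(\theta)<j_F(\theta).\]
Taking \(\mathcal E\) to be countable shows that there is no infinite descending sequence.
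\end{proof}

For domination, unlike the internal relation, the discontinuity hypothesis is also necessary.

\begin{cor}
A class of \(\eta\)-small extenders is wellfounded under \(\dm\) if and only if all its members are discontinuous at \(\delta\). Two \(\eta\)-small extenders form a 2-cycle in \(\dm\) if and only if one of them is continuous at \(\delta\).
\begin{proof}
Combine Theorem~\ref{Main} with Proposition~\ref{Sources}(3), which gives \(E\dm E\) whenever \(j_E\) is continuous at \(\delta\).
\end{proof}
\end{cor}

The next corollary does not mention \(\eta\). Goldberg's theorem is a special case, since \(E\I F\) implies that \(\Fix(j_E)\) is amenable to \(M_F\).

\begin{cor}\label{Descent}
Let \(\langle E_n:n<\omega\rangle\) be a sequence of extenders. Suppose that for each \(n\), there is a generic extension \(N_n\) of \(M_{E_n}\) for which one of the following holds:
\begin{enumerate}[(1)]
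\item \(\Fix(j_{E_{n+1}})\cap\beta\in N_n\) for every ordinal \(\beta\).
\item \(E_{n+1}\in N_n\), and \(j_{E_n}\res\mu\in N_n\) for every space \(\mu\) of \(E_{n+1}\).
\end{enumerate}
Then there is no limit ordinal at which every \(j_{E_n}\) is discontinuous.
\begin{proof}
Suppose \(\alpha\) is such an ordinal, and let \(\delta=\cf(\alpha)\). Let \(\chi\) be a cardinal above \(\alpha\), the lengths and spaces of the \(E_n\), and the sizes of the partial orders involved. Let \(\eta=(2^\chi)^+\). By Lemma~\ref{Small} and Proposition~\ref{Sources}, \(E_{n+1}\dm E_n\) for all \(n\). This contradicts Theorem~\ref{Main}.
\end{proof}
\end{cor}

\subsection{Steel's conjecture}
\begin{thm}\label{GenericSteel}
Let \(\langle E_n:n<\omega\rangle\) be a sequence of rank-to-rank extenders of length \(\lambda\). Either of the following implies that \(\sup_n\crt(E_n)=\lambda\):
\begin{enumerate}[(1)]
\item For all \(n\), \(E_{n+1}\) belongs to a generic extension of \(M_{E_n}\).
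\item For all \(n\), \(M_{E_n}\) contains a function \(g:\lambda^+\to\lambda^+\) such that \(j_{E_{n+1}}(\theta)\leq g(\theta)\) for a club of \(\theta<\lambda^+\).
\end{enumerate}
\begin{proof}
Otherwise there is a regular \(\delta<\lambda\) above all the critical points, and by Lemma~\ref{Small}(2), every \(j_{E_n}\) is discontinuous at \(\delta\). Under (1), this contradicts Corollary~\ref{Descent}(2). Under (2), it contradicts Theorem~\ref{Main} with \(\eta=\lambda^+\).
\end{proof}
\end{thm}

Steel's conjecture is the case of (1) in which all the forcing is trivial. There one can name the ordinal of Theorem~\ref{Main}. Suppose \(E\mo F\), \(\crt(F)\leq\delta<\lambda\), and \(\theta>\lambda\) is any strong limit cardinal of cofinality \(\delta\). Then \(\theta\) is closed under \(j_F\), so the proof of Proposition~\ref{Sources}(2) gives \(j_E(\theta)<((2^\theta)^+)^{M_F}\). Since \(j_F(\theta)\) is a strong limit cardinal of \(M_F\) above \(\theta\), it follows that \(j_E(\theta)<j_F(\theta)\).

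In (2), \(\lambda^+\) cannot be replaced by \(\lambda\). The critical sequence of \(F\) belongs to \(M_F\), so \(M_F\) contains a function from \(\lambda\) to \(\lambda\) bounding \(j_F\res\lambda\) itself.

\subsection{Embeddings of \(V_\lambda\)}
Throughout this subsection, \(\lambda\) is the length of a rank-to-rank extender. The Mitchell order can be expressed without reference to ultrapowers of \(V\). For an elementary \(k:V_\lambda\to V_\lambda\) and \(A\subseteq V_\lambda\), let \(k^+(A)=\bigcup_{\alpha<\lambda}k(A\cap V_\alpha)\).

\begin{defn}
For elementary embeddings \(k,l:V_\lambda\to V_\lambda\), set \(l\mo k\) if there are \(A\subseteq V_\lambda\) and \(a\in V_\lambda\) such that \(l=\{x:(a,x)\in k^+(A)\}\).
\end{defn}

Suppose \(F\) is rank-to-rank of length \(\lambda\) and \(k=j_F\res V_\lambda\). Then \(k^+(A)=j_F(A)\), and a subset \(j_F(f)(a)\) of \(V_\lambda\) is the section at \(a\) of \(j_F(\{(u,x):x\in f(u)\})\). Thus \(l\mo k\) if and only if \(l\in M_F\). In particular, for \(E\) rank-to-rank of length \(\lambda\), \(E\mo F\) if and only if \(j_E\res V_\lambda\mo j_F\res V_\lambda\). The relation \(\mo\) on embeddings is \(\Sigma^1_1\) over \(V_\lambda\), and we will need two standard facts about such relations.

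\begin{lma}\label{Analytic}
\leavevmode
\begin{enumerate}[(1)]
\item Let \(N\) be an inner model of ZFC containing \(V_\lambda\) and a cofinal \(\omega\)-sequence in \(\lambda\). Then \(\Sigma^1_1\) statements over \(V_\lambda\) with parameters in \(N\) are absolute between \(N\) and \(V\).
\item A wellfounded \(\Sigma^1_1\) relation \(R\) on \(V_{\lambda+1}\) has rank less than \(\lambda^+\).
\end{enumerate}
\begin{proof}
Fix an increasing sequence \(\langle\kappa_n:n<\omega\rangle\) cofinal in \(\lambda\), and for \(X\subseteq V_\lambda\), let \(\hat X=\langle X\cap V_{\kappa_n}:n<\omega\rangle\). We use the tree representation of \(\Sigma^1_1\) formulas (see \cite{Laver97}). For each such formula \(\varphi\) there is a tree \(T\) on \(V_\lambda\times V_\lambda\), absolutely definable from \(V_\lambda\) and \(\langle\kappa_n:n<\omega\rangle\), such that \(\varphi(X)\) holds if and only if \((\hat X,y)\) is a branch of \(T\) for some \(y\in{}^\omega V_\lambda\). The same is true in several variables. Part (1) follows from the absoluteness of wellfoundedness.

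Part (2) is the Kunen--Martin theorem, with its usual proof. Whenever \(X'\mathrel{R}X\), choose a witness \(y(X',X)\) in the tree for \(R\). To a descending chain \((X_0,\dots,X_n)\), assign the finite array consisting of the sequences \(\hat X_i\res n\) for \(i\leq n\) and \(y(X_{i+1},X_i)\res n\) for \(i<n\). An infinite sequence of such arrays, each properly extending the last, would converge to an infinite descending chain with witnesses. So proper extension is wellfounded on the arrays. There are at most \(\lambda\) arrays, so its rank is less than \(\lambda^+\). Longer chains are assigned longer arrays, so this bounds the rank of \(R\).
\end{proof}
\end{lma}

Our first application concerns sequences on which the Mitchell order is transitive. For ordinals below \(\lambda\), the following is the theorem of Ben-Neria and M\"uller \cite{BM}. It is also a ZFC analog, for rank-to-rank extenders, of a lemma on ultrafilters that Goldberg \cite[Section 4.2]{IR} proves from the Ultrapower Axiom, generalizing a lemma of Kunen.

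\begin{thm}\label{Chains}
Suppose \(\langle E_n:n<\omega\rangle\) is a sequence of rank-to-rank extenders of length \(\lambda\), and \(E_m\mo E_n\) whenever \(n<m\). Then every ordinal is fixed by \(j_{E_n}\) for all but finitely many \(n\).
\end{thm}

For this we need a variant of Lemma~\ref{Closure}, which will be used again in Section~\ref{UASection}.

\begin{lma}\label{FixedPoints}
Suppose \(j:V\to M\) is \(\eta\)-small and \(i:M\to P\) is an elementary embedding into an inner model. Suppose \(M\) contains a function \(g:\eta\to\eta\) with \(i(\xi)\leq g(\xi)\) for all \(\xi<\eta\). Then there is a club \(C\subseteq\eta\) such that \(i\) fixes every ordinal in \(j(C\cap S^\eta_\omega)\).
\begin{proof}
Take \(C\) from Lemma~\ref{Closure}. Any \(\rho\in j(C\cap S^\eta_\omega)\) is closed under \(g\), hence under \(i\). It has cofinality \(\omega\) in \(M\), so \(i(\rho)=\sup i[\rho]=\rho\).
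\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{Chains}]
Write \(j_n=j_{E_n}\). Let \(J_0\) be the identity, let \(J_{n+1}=j_n\circ J_n\), and let \(N_n\) be the target of \(J_n\). Thus \(N_0=V\) and \(N_{n+1}=j_n(N_n)\). For \(n\geq1\), \(J_n\) is the embedding of a rank-to-rank extender of length \(\lambda\).

We first show by induction on \(n\) that \(E_m\in N_n\) for all \(m\geq n\), following an absoluteness argument from \cite{BM}. Assume this holds for \(n\), and fix \(m>n\). The statement \(j_m\res V_\lambda\mo j_n\res V_\lambda\) is true and its parameters are in \(N_n\). By Lemma~\ref{Analytic}(1), it has a witness \(A\in N_n\). Then \(j_m\res V_\lambda\) is a section of \(j_n(A)\in N_{n+1}\), so \(E_m\in N_{n+1}\).

For rank-to-rank extenders of the same length, \(E\mo F\) implies \(E\I F\); this is from the proof of \cite[Theorem 2.2]{Steel}, where it is attributed to Martin (see also \cite{BM}). As \(E_n\in N_n\), it follows that \(j_n\res\beta\in N_n\) for every ordinal \(\beta\).

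Now fix an ordinal \(\alpha\) and a regular \(\eta>\alpha\) such that all the \(j_n\) and \(J_n\) are \(\eta\)-small. Apply Lemma~\ref{FixedPoints} to \(J_n\) and \(j_n\res N_n\) to obtain a club \(C_n\). Let \(e:\alpha+1\to\bigcap_n C_n\cap S^\eta_\omega\) be strictly increasing, and let \(\rho_n=J_n(e)(\alpha)\). Then \(j_n\) fixes \(\rho_n\), so
\[\rho_n=j_n(\rho_n)=J_{n+1}(e)(j_n(\alpha))\geq J_{n+1}(e)(\alpha)=\rho_{n+1}.\]
The inequality is strict whenever \(j_n\) moves \(\alpha\), so this happens only finitely often.
\end{proof}

Our second application shows that Steel's conjecture depends on the wellfoundedness of the ultrapowers. This is in contrast with the Laver--Steel theorem \cite{Laver95}, according to which the critical points are cofinal in \(\lambda\) for any sequence of nontrivial embeddings of \(V_\lambda\) of the special form \(k_{n+1}=k_n^+(l_n)\).

\begin{thm}\label{I3}
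Suppose \(F\) is a rank-to-rank extender of length \(\lambda\) with critical point \(\kappa\). Then there are elementary embeddings \(k_n:V_\lambda\to V_\lambda\), all with critical point \(\kappa\), such that \(k_{n+1}\mo k_n\) for all \(n<\omega\).
\begin{proof}
Let \(K\) be the set of elementary embeddings of \(V_\lambda\) into itself with critical point \(\kappa\). The restriction of \(\mo\) to \(K\) is \(\Sigma^1_1\). Assume it is wellfounded, and let \(\rho\) be the rank of \(j_F\res V_\lambda\). By Lemma~\ref{Analytic}(2), \(\rho<\lambda^+=(\lambda^+)^{M_F}\). So \(M_F\) contains a wellorder \(w\) of a subset of \(\lambda\) with order type \(\rho\).

Consider the statement that there is a family \(\langle k_s\rangle\) of elements of \(K\), indexed by the finite \(w\)-descending sequences, such that \(k_t\mo k_s\) whenever \(t\) extends \(s\) by one entry. The family and all the witnesses can be coded by one subset of \(V_\lambda\), so this statement is \(\Sigma^1_1\) in \(w\) and \(\kappa\). An element of \(K\) occurs as \(k_\emptyset\) in such a family if and only if its rank is at least \(\rho\). The statement is therefore true.

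By Lemma~\ref{Analytic}(1), there is such a family in \(M_F\). Then \(k_\emptyset\) has rank at least \(\rho\). But \(k_\emptyset\in M_F\), so \(k_\emptyset\mo j_F\res V_\lambda\), and \(k_\emptyset\) has rank less than \(\rho\). This is a contradiction.
\end{proof}
\end{thm}

\subsection{Embeddings that do not come from extenders}\label{ClassSection}
Here we work in NBG with the Axiom of Choice. The cardinal arithmetic hypothesis below follows from GCH and, by Solovay's theorem, from the existence of a strongly compact cardinal. The way it is used is borrowed from \cite[Section 3]{Uniqueness}.

\begin{thm}\label{Classes}
Assume \(2^\lambda=\lambda^+\) for all sufficiently large strong limit cardinals \(\lambda\) of cofinality \(\omega_1\). Let \(\langle j_n:V\to M_n\mid n<\omega\rangle\) be a sequence of elementary embeddings into inner models such that \(\Fix(j_{n+1})\cap\beta\in M_n\) for all \(n\) and all ordinals \(\beta\). Then there is no limit ordinal at which every \(j_n\) is discontinuous.
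\begin{proof}
Suppose every \(j_n\) is discontinuous at the regular cardinal \(\delta\). Let \(D\) be the closed unbounded class of strong limit cardinals above \(\delta\) that are closed under every \(j_n\). All the critical points exceed \(\omega_1\). So if \(\chi\in D\) has cofinality at most \(\omega_1\), then every \(j_n\) fixes \(\chi\), and hence also \(\chi^+\).

Fix a limit point \(\lambda\) of \(D\) with \(\cf(\lambda)=\omega_1\) and \(2^\lambda=\lambda^+\). Let \(A_n=\Fix(j_{n+1})\cap\lambda\), so that \(A_n\in j_n(P(\lambda))\). Choose \(X_n\subseteq P(\lambda)\) of least cardinality with \(A_n\in j_n(X_n)\). If \(X_n\) is infinite, then \(j_n\) is discontinuous at \(|X_n|\). Otherwise, enumerating \(X_n\) in order type \(|X_n|\), we would find \(A_n\) in the image of a proper initial segment. Now \(|X_n|\leq\lambda^+\), and \(j_n\) is continuous at its fixed points \(\lambda\) and \(\lambda^+\). Hence \(|X_n|<\lambda\).

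Since \(\cf(\lambda)=\omega_1\), there is some \(\chi\in D\cap\lambda\) of cofinality \(\omega\) above every \(|X_n|\). Let \(\eta=\chi^+\). Every \(j_n\) fixes \(\eta\), so \(A_n\cap\eta\) is unbounded in \(\eta\). For \(B\) with \(B\cap\eta\) unbounded in \(\eta\), define \(g_B:\eta\to\eta\) by \(g_B(\xi)=\min(B\setminus\xi)\). Then \(j_{n+1}(\xi)\leq g_{A_n}(\xi)\) for all \(\xi<\eta\). Moreover \(g_{A_n}\in j_n(Y_n)\), where \(Y_n=\{g_B:B\in X_n,\ \sup(B\cap\eta)=\eta\}\) has size less than \(\eta\).

Lemma~\ref{Closure} gives a club for each \(n\). For \(\theta\in S^\eta_\delta\) in all of these clubs, \(j_{n+1}(\theta)\leq g_{A_n}(\theta)<j_n(\theta)\) for every \(n\), which is absurd.
\end{proof}
\end{thm}

\section{UA and domination}\label{UASection}
The Ultrapower Axiom (UA) \cite{UA} states that for any ultrapower embeddings \(j_0:V\to M_0\) and \(j_1:V\to M_1\) by countably complete ultrafilters, there are internal ultrapower embeddings \(h_0:M_0\to P\) and \(h_1:M_1\to P\) with \(h_0\circ j_0=h_1\circ j_1\). Goldberg \cite[Section 4.2]{IR} showed under UA that \(U\I W\) if \(j_U\res\alpha\in M_W\) for every ordinal \(\alpha\), and asked whether arbitrarily large sets of ordinals can take the place of the ordinals \(\alpha\). They can.

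\begin{thm}[UA]\label{UAThm}
For countably complete ultrafilters \(U\) and \(W\), the following are equivalent:
\begin{enumerate}[(1)]
\item \(U\I W\).
\item \(M_W\) contains subsets of \(\Fix(j_U)\) of arbitrarily large cardinality.
\item There is a generic extension \(N\) of \(M_W\) such that \(j_U\res A\in N\) for sets of ordinals \(A\) of arbitrarily large cardinality.
\end{enumerate}
\end{thm}

We quote two results, from Sections 2.1 and 4.2 of \cite{IR} respectively.

\begin{lma}[Goldberg]\label{Pushforward}
If \(U\) and \(W\) are countably complete ultrafilters, then \(j_U\res M_W\) is the ultrapower embedding of \(M_W\) by an \(M_W\)-ultrafilter derived from \(j_U\res M_W\) using some point \(\tau\in j_U(M_W)\).\qed
\end{lma}

\begin{lma}[Goldberg, UA]\label{Limit}
If \(U\) and \(W\) are countably complete ultrafilters, then there is an extender embedding \(j:V\to Q\) such that \(Q\subseteq M_W\) and \(j_U(Q)=Q\).\qed
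\end{lma}

In \cite{IR}, the model \(Q\) is constructed as the direct limit of the ultrapowers of \(V\) by all countably complete ultrafilters on one sufficiently large cardinal. This system is indexed by a set, which is why \(j\) is an extender embedding.

\begin{proof}[Proof of Theorem~\ref{UAThm}]
Since \(\Fix(j_U)\) is a proper class, (1) implies (2), and clearly (2) implies (3). Assume (3). We may take \(W\) to be an ultrafilter on an ordinal \(\gamma\). Let \(\sigma=[\mathrm{id}]_W\).

The embedding \(j_U\circ j_W:V\to j_U(M_W)\) is an ultrapower embedding. By UA there are internal ultrapower embeddings \(h_0:M_W\to P\) and \(h_1:j_U(M_W)\to P\) with
\[h_0\circ j_W=h_1\circ j_U\circ j_W.\]
Call this embedding \(k\); it too is an ultrapower embedding. Let \(j:V\to Q\) be as in Lemma~\ref{Limit}. By Lemma~\ref{Small}, there is a regular \(\eta\), larger than \(\gamma\) and than the partial order giving rise to \(N\), such that \(j_U\), \(j_W\), \(j_U\circ j_W\), \(k\), and \(j\) are all \(\eta\)-small.

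We first bound \(j_U\res\eta\) in \(M_W\). By (3), passing to an initial segment, there is a set of ordinals \(A\) of order type \(\eta\) with \(j_U\res A\in N\). As \(j\) is \(\eta\)-small, \(A\subseteq j(Y)\) for some set of ordinals \(Y\) of cardinality \(\eta\). Since \(j(\eta)=\eta\), there is a bijection \(b:\eta\to j(Y)\) in \(Q\). Both \(b\) and \(j_U(b)\) belong to \(Q\), and so to \(N\). Let \(A'=b^{-1}[A]\). This set has cardinality \(\eta\), so it is unbounded in \(\eta\). As in Goldberg's argument,
\[j_U\res A'=j_U(b)^{-1}\circ(j_U\res A)\circ b\in N.\]
By Proposition~\ref{Sources}(1), \(M_W\) contains a function \(g:\eta\to\eta\) with \(j_U(\xi)\leq g(\xi)\) for all \(\xi<\eta\).

Next we show that \(h_0=h_1\circ j_U\res M_W\). On the ordinals, \(h_0\) and \(h_1\) lie pointwise below \(k\), so they map \(\eta\) into \(\eta\). Since they are internal, \(h_0\res\eta\in M_W\) and \(h_1\res\eta\in j_U(M_W)\). We can therefore apply Lemma~\ref{FixedPoints} three times and intersect the clubs. This yields a stationary set \(S\subseteq\eta\) such that \(j_U\) and \(h_0\) fix every ordinal in \(j_W(S)\), and \(h_1\) fixes every ordinal in \(j_U(j_W(S))\). Let \(e:\gamma\to S\) be injective, and let \(\rho=j_W(e)(\sigma)\). Then
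\[k(e)(h_0(\sigma))=h_0(\rho)=\rho=h_1(j_U(\rho))=k(e)(h_1(j_U(\sigma))).\]
Since \(k(e)\) is injective, \(h_0(\sigma)=h_1(j_U(\sigma))\). Thus \(h_0\) and \(h_1\circ j_U\) agree on \(j_W[V]\cup\{\sigma\}\), which generates \(M_W\), and so they agree on \(M_W\).

Finally, let \(Z\) be the \(M_W\)-ultrafilter of Lemma~\ref{Pushforward}, derived using \(\tau\). For \(X\in M_W\) contained in the underlying set of \(Z\),
\[X\in Z\iff\tau\in j_U(X)\iff h_1(\tau)\in h_0(X).\]
As \(h_0\) is definable over \(M_W\), it follows that \(Z\in M_W\). So \(j_U\res M_W\) is an internal ultrapower embedding of \(M_W\), and \(U\I W\).
\end{proof}

\section{Questions}
Steel's conjecture says that in a descending sequence of rank-to-rank extenders, each ordinal below \(\lambda\) is fixed infinitely often. We have extended this to all ordinals only in the transitive case.

\begin{qst}
For each ordinal \(\alpha\), is the Mitchell order wellfounded on the rank-to-rank extenders of length \(\lambda\) that move \(\alpha\)?
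\end{qst}

We also do not know whether the hypothesis on cardinal arithmetic in Section~\ref{ClassSection} is needed.

\begin{qst}
Is the conclusion of Theorem~\ref{Classes} provable in NBG with the Axiom of Choice alone?
\end{qst}

\end{document}
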